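# A SHORT PROOF OF CONTAINMENT FOR (s,t)-CORE PARTITIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vandehey's theorem that one $(s,t)$-core partition contains all the others. We split the bead set of a partition into its residue classes modulo $s$, sort the classes by their largest elements, and count. The same count proves both of Vandehey's generalizations to delta-sets. It also lowers the error term in the second generalization from $s$ to $s-1$, and we show that a further improvement conjectured by Vandehey is false.

## 1. Introduction

A finite group can be studied through its irreducible characters, and each prime $p$ sorts those characters into families called $p$-blocks. For a symmetric group this sorting can be done by hand. The characters are labeled by partitions, every partition can be trimmed down to its $p$-core, and two characters share a block exactly when their partitions share a core. Comparing the blocks for two primes leads to partitions which are cores for both. Primality plays no part in the combinatorics, so one studies $(s,t)$-cores for any relatively prime $s$ and $t$.

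Anderson [1] counted these partitions. Olsson and Stanton [5] identified the largest one and asked whether it contains all the others, settling the case $t=s+1$. Vandehey [6] answered the question in general by proving two stronger theorems about delta-sets, using canonical forms and an induction with several cases. Fayers [2] later gave a simpler proof of the containment of cores, which is the simplest earlier proof known to us. It is set in the alcove geometry of the affine symmetric group.

Our proof needs no group action, no geometry, and no rearrangement of one partition into another. It rests on two lemmas of a few lines each. The first, Lemma 3.1, is not new for cores. The numbers we call heads are a translate of Fayers's $s$-set, and the inequalities between them are those defining his level $t$ rhomboid. Our contribution is Lemma 4.1, which turns these inequalities directly into containment. It is a single-crossing argument, in the spirit of the classical cut criterion of Karlin and Novikoff [4].

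In section 2, we fix notation and state the maximal theorem. In section 3, we describe the columns of a bead set. In section 4, we prove the maximal theorem. In section 5, which is not needed for that proof, we obtain the two generalizations. In section 6, we show that our error term is sharp.

## 2. Preliminaries and Definitions

Throughout, $s<t$ are relatively prime positive integers, and
$$S=\{as+bt \mid a,b\in\mathbb Z_{\ge 0}\}.$$

We write a partition as $P=(P_1,P_2,\dots)$, with weakly decreasing parts, padded by zeros. We say that $P$ is *contained* in $Q$ if $P_i\le Q_i$ for every $i$. A partition is a *$t$-core* if none of its hook numbers is divisible by $t$. It is an *$(s,t)$-core* if it is both an $s$-core and a $t$-core.

The *bead set* of $P$ is
$$B(P)=\{P_i-i \mid i\ge 1\}.$$
The only result we quote is the textbook description of cores [3, Section 2.7]; see also [2, Section 2.2].

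**Proposition 2.1** For any positive integer $u$, a partition $P$ is a $u$-core if and only if $x-u\in B(P)$ for every $x\in B(P)$.

Accordingly, we call a set $X\subset\mathbb Z$ *stable* if it is nonempty, is bounded above, and contains $x-s$ and $x-t$ whenever it contains $x$. Thus $P$ is an $(s,t)$-core exactly when $B(P)$ is stable. The set $n-S$ is stable for every integer $n$.

To state the theorems we use the language of [6]. A *beta-set* is a finite set $\beta=\{\beta_1>\dots>\beta_m\}$ of positive integers. Its partition $P(\beta)$ has nonzero parts $\beta_i-m+i$, so that
$$B(P(\beta))=(\beta\cup\mathbb Z_{<0})-m. \tag{1}$$
We write $\beta\prec\gamma$ if $P(\beta)$ is contained in $P(\gamma)$. The *delta-set* with generator $n$ is
$$\Delta(n)=(n-S)\cap\mathbb Z_{>0}.$$

**Theorem 2.2 (Maximal theorem)** The partition $\kappa=P(\Delta(st-s-t))$ is an $(s,t)$-core, and it contains every $(s,t)$-core.

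## 3. Columns and delta-sets

Since $s$ and $t$ are relatively prime, a stable set $X$ meets every residue class modulo $s$. Its intersection with one class has the form $\{x,x-s,x-2s,\dots\}$. We call this a *column* of $X$, and we call $x$ its *head*. We always number the columns so that their heads decrease:
$$x_0>x_1>\dots>x_{s-1}.$$

For example, here are two $(5,7)$-cores, each drawn with its heads in the first row.

```
      P = (5,1)              κ = (12,8,7,5,4,3,3,2,1,1,1,1)

   4  -3  -4  -5  -7             11   4  -3 -10 -17
  -1  -8  -9 -10 -12              6  -1  -8 -15 -22
  -6 -13 -14 -15 -17              1  -6 -13 -20 -27
   :   :   :   :   :              :   :   :   :   :
```

On the right the heads drop by exactly $7$ at each step. No stable set has heads which drop faster.

**Lemma 3.1**

(i) The heads of a stable set satisfy $x_{i+1}\ge x_i-t$ for $0\le i<s-1$.

(ii) The heads of $n-S$ are $y_i=n-it$ for $0\le i<s$.

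**Proof of Lemma 3.1**

(i) The residues of $x_0,\dots,x_i$ form a nonempty proper subset of $\mathbb Z/s\mathbb Z$. Since $t$ generates this group, subtracting $t$ cannot preserve that subset. So for some $j\le i$, the element $x_j-t$ lies in a column numbered $i+1$ or higher. Hence $x_{i+1}\ge x_j-t\ge x_i-t$.

(ii) The $y_i$ belong to $n-S$ and have distinct residues. Any element $n-as-bt$ equals $y_i$ minus a nonnegative multiple of $s$, where $i$ is the remainder of $b$ modulo $s$.

Q.E.D.

A beta-set $\beta$ is *$(s,t)$-closed* if $\beta\cup\mathbb Z_{\le0}$ is stable. In other words, subtracting $s$ or $t$ from an element of $\beta$ gives another element of $\beta$ whenever the result is positive. The partition of such a beta-set need not be a core. Vandehey's first generalization [6, Theorem 3.2], which we prove in section 5, reads as follows.

**Theorem 3.2 (First generalization)** If an $(s,t)$-closed beta-set $\beta$ is a subset of a delta-set $\Delta$, then $\beta\prec\Delta$.

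## 4. Reproving the maximal theorem

Let $N_X(k)$ be the number of elements of $X$ greater than $k$. The next lemma says that once a stable set is ahead of $n-S$ in this count, it stays ahead as $k$ descends in steps of $s$.

**Lemma 4.1** Let $X$ be stable, let $Y=n-S$, and let $k$ be an integer. If $N_X(k)>N_Y(k)$, then $N_X(k-s)>N_Y(k-s)$.

**Proof of Lemma 4.1**

Let $x_i$ and $y_i$ be the heads of $X$ and $Y$. For some $i$, column $i$ of $X$ has more elements greater than $k$ than column $i$ of $Y$ does. This forces $x_i>k$ and $x_i>y_i$. By the ordering of the heads and Lemma 3.1,
$$x_j\ge x_i>k\quad\text{for } j\le i,$$
$$x_j\ge x_i-(j-i)t>y_i-(j-i)t=y_j\quad\text{for } j>i.$$
In both cases, $y_j>k-s$ implies $x_j>k-s$.

A column has exactly one element in the interval $(k-s,k]$ if its head exceeds $k-s$, and none otherwise. So $X$ has at least as many elements in this interval as $Y$ does. Adding these counts to $N_X(k)>N_Y(k)$ gives the result.

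Q.E.D.

**Proof of the maximal theorem**

First we identify the bead set of $\kappa$. Put $F=st-s-t$. By Lemma 3.1(ii), the smallest head of $F-S$ is $F-(s-1)t=-s$. Hence $F-S$ contains every negative integer but not $0$, so $F-S=\Delta(F)\cup\mathbb Z_{<0}$. By (1), the set $Y=B(\kappa)$ has the form $n-S$. In particular it is stable, and $\kappa$ is an $(s,t)$-core.

Now let $P$ be any $(s,t)$-core, and put $X=B(P)$. Suppose that $P_r>\kappa_r$ for some $r$, and take $k=\kappa_r-r$. Then
$$N_X(k)\ge r>r-1=N_Y(k).$$
By Lemma 4.1, $N_X(k-js)>N_Y(k-js)$ for every $j\ge0$. This is impossible, because the bead set of any partition has exactly $m$ elements greater than $-m-1$ once $m$ is at least its number of nonzero parts.

Q.E.D.

Vandehey's second generalization drops the hypothesis $\beta\subset\Delta$, at the cost of enlarging the generator by an error term. We prove it in a slightly stronger form.

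**Theorem 4.2 (Second generalization)** Let $\beta$ be an $(s,t)$-closed beta-set, and let $\Delta(n)$ be any delta-set with $|\Delta(n)|=|\beta|$. Then $\beta\prec\Delta(n+e)$ for every integer $e\ge s-1$.

The smallest closed beta-set containing $\Delta(n)+s$ is $\Delta(n+s)$. So [6, Theorem 4.2] is the case where $e=s$ and $\Delta(n)$ is the largest delta-set with $|\beta|$ elements.

## 5. Proving the generalizations

For a beta-set $\beta$, let $c_\beta(k)$ be the number of its elements which are at most $k$. Lemma 4.1 reduces containment in a delta-set to a check on the elements smaller than $s$.

**Lemma 5.1** Let $\beta$ be an $(s,t)$-closed beta-set, let $\Delta=\Delta(n)$, and suppose that $d=|\Delta|-|\beta|\ge0$. If
$$c_\Delta(k)\le d+c_\beta(k-d)\qquad\text{for } 0\le k<s, \tag{2}$$
then $\beta\prec\Delta$. In particular, $\beta\prec\Delta$ whenever $c_\Delta(s-1)\le d$.

**Proof of Lemma 5.1**

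Put $X=(\beta\cup\mathbb Z_{\le0})+d$ and $Y=n-S$. The set $X$ is stable, and $N_X(0)=|\beta|+d=N_Y(0)$.

Write $\Delta=\{\delta_1>\delta_2>\cdots\}$. If $\beta\not\prec\Delta$, then $\beta_r+d>\delta_r$ for some $r\le|\beta|$, and so
$$N_X(\delta_r)\ge r>r-1=N_Y(\delta_r).$$
Let $k$ be the remainder of $\delta_r$ modulo $s$. Repeated use of Lemma 4.1 gives $N_X(k)>N_Y(k)$. Since $N_X(0)=N_Y(0)$, the set $X$ has fewer elements in $(0,k]$ than $Y$ does. That is,
$$\min(k,d)+c_\beta(k-d)<c_\Delta(k).$$
The right side is at most $k$, so the minimum must equal $d$. This contradicts (2).

Q.E.D.

**Proof of the first generalization**

Write $\Delta=\Delta(n)$ and $d=|\Delta\setminus\beta|$.

First case: $\Delta\setminus\beta$ has no element smaller than $s$.

For $0\le k<s$ we have $c_\Delta(k)=c_\beta(k)\le d+c_\beta(k-d)$, so Lemma 5.1 applies.

Second case: some $z=n-as-bt<s$, with $a,b\ge0$, lies in $\Delta\setminus\beta$.

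Climb from $z$ to $n$ by $a$ steps of size $s$ and $b$ steps of size $t$. All $a+b+1$ numbers visited lie in $\Delta$. None lies in $\beta$, since $\beta$ is closed and $z\notin\beta$. Hence $d\ge a+b+1$.

On the other hand, $n<(a+1)s+bt\le(a+b+1)t$, so at most $a+b+1$ of the heads $n-it$ of $n-S$ are positive. The elements of $\Delta$ smaller than $s$ lie in distinct columns, each with a positive head. Thus $c_\Delta(s-1)\le a+b+1\le d$, and Lemma 5.1 applies again.

Q.E.D.

**Proof of the second generalization**

Put $\Delta=\Delta(n+e)$. The elements of $\Delta$ greater than $e$ form the set $\Delta(n)+e$, which has $|\beta|$ elements. Therefore
$$|\Delta|-|\beta|=c_\Delta(e)\ge c_\Delta(s-1),$$
and Lemma 5.1 gives $\beta\prec\Delta$.

Q.E.D.

## 6. Further Investigations

Vandehey [6, Section 6] asked how small the error term in the second generalization can be made. He conjectured that $e=s-w(\beta)$ suffices when $\Delta(n)$ is the largest delta-set with $|\beta|$ elements. Here $w(\beta)$ is the number of residue classes modulo $s$ which meet $\beta$.

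**Proposition 6.1** For every $s\ge3$ and $t=s+1$, this conjecture is false, and the bound $e\ge s-1$ in Theorem 4.2 cannot be lowered.

**Proof of Proposition 6.1**

The beta-set $\beta=\{s,s-1\}$ is closed, with $P(\beta)=(s-1,s-1)$ and $w(\beta)=2$. The only delta-set with two elements is $\Delta(s+1)=\{s+1,1\}$. For $1\le e\le s-2$ we have
$$\Delta(s+1+e)=\{s+1+e,\ e+1,\ e\}.$$
Its partition is $(s-1+e,\,e,\,e)$, whose second part is less than $s-1$. So $\beta\not\prec\Delta(s+1+e)$ for all these $e$, including $e=s-2=s-w(\beta)$.

Q.E.D.

We have not determined the best error term for an individual beta-set.

Finally, the proof of Lemma 4.1 uses only two facts: both sets are unions of $s$ columns, and $x_i-y_i$ is weakly increasing in $i$. The argument of section 4 therefore compares arbitrary $s$-cores. If the heads of $B(P)$ and $B(Q)$ satisfy $x_i-x_{i+1}\le y_i-y_{i+1}$ for all $i$, then $P$ is contained in $Q$.
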